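\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The uncertainty principle for Jacobi operators]
{The dynamic uncertainty principle for Jacobi operators
without scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez-Romero and Teschl proved that a nonzero solution of
$i\partial_tu=Hu$ cannot decay too fast on a half-line at two different
times, provided the Jacobi operator $H$ is asymptotically very close to
the free one. We give a one-page proof that uses no scattering or
spectral theory. It rests on a scalar linear differential equation, the
maximum principle and Liouville's theorem, and it applies to every
bounded Jacobi operator. A short supplement finds all solutions with
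critical decay.
\end{abstract}

\maketitle

\section{Introduction}

Let $a,b$ be bounded sequences and let $H$ be the operator on
$\ell^2=\ell^2(\Z)$ given by
\[
Hf(n)=a(n)f(n+1)+a(n-1)f(n-1)+b(n)f(n).
\]
A \emph{solution} is a function $u\in C^1(\mathbb R,\ell^2)$ with
$i\partial_tu=Hu$. Equivalently, $u(t)=e^{-itH}u(0)$. The main theorem
of \cite{AT} is the following.

\begin{thmA}[Alvarez-Romero and Teschl]
Let $a>0$, let $b$ be real, and assume that
\begin{enumerate}
\item[(i)] $n(1-2a(n))$ and $nb(n)$ belong to $\ell^1(\Z)$;
\item[(ii)] $\sum_{n\ge N}(|2a(n)-1|+|b(n)|)\le CN^{-2(1+\delta)N}$
for some $C,\delta>0$ and all $N>0$.
\end{enumerate}
If a solution $u$ satisfies, for some $C,\epsilon>0$,
\[
|u(t,n)|\le C\Big(\frac{e}{(4+\epsilon)n}\Big)^n,
\qquad n>0,\quad t\in\{0,1\},
\]
then $u\equiv0$.
\end{thmA}

\subsection*{Previous work}
Jaming, Lyubarskii, Malinnikova and Perfekt \cite{JLMP} had proved this
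for discrete Schr\"odinger operators with finitely supported potentials.
Alvarez-Romero \cite{A} treated graphs with half-lines on which the
coefficients are eventually constant. All three proofs use scattering
theory. The proof of Theorem~A needs the Jost solutions and bounds for
their Fourier coefficients, analytic continuation of the scattering
coefficients, an inequality for indicator functions in exterior domains,
and the eigenfunction expansion of $H$.

The simplest related argument that I know is due to Lyubarskii and
Malinnikova \cite{LM}. They treat bounded banded matrices by pairing $u$,
over all of $\Z$, with generalized eigenvectors that are polynomials in
the spectral parameter. They then use indicator functions and a
completeness theorem for these eigenvectors. They assume decay in
\emph{both} directions, so their result does not give Theorem~A. Indeed,
under the hypotheses of Theorem~A their pairing need not converge at
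$-\infty$. The real-variable results of \cite{JLMP,FV} allow
time-dependent potentials, but require faster decay, again in both
directions.

\subsection*{What is new}
We give an elementary proof of a stronger statement. From now on
$a,b\colon\Z\to\C$ are arbitrary bounded sequences with $a(n)\ne0$ for
all $n$, and
\[
A_0=1,\qquad A_n=|a(0)a(1)\cdots a(n-1)|,\qquad M=\sup|a|+\sup|b|.
\]

\begin{theorem}\label{main}
If a solution $u$ satisfies
\begin{equation}\label{hyp}
\limsup_{n\to+\infty}\Big(\frac{n!\,|u(t,n)|}{A_n}\Big)^{1/n}<\frac12
\qquad\text{for } t=0 \text{ and } t=1,
\end{equation}
then $u\equiv0$.
\end{theorem}

\begin{proof}[Theorem~\ref{main} implies Theorem~A]
By (i), $a(n)\to1/2$, so $A_n^{1/n}\to1/2$. Since $(n!)^{1/n}\sim n/e$,
the left side of \eqref{hyp} is at most $2/(4+\epsilon)<1/2$.
\end{proof}

So condition (ii) is unnecessary, and (i) can be replaced by
$a(n)\to1/2$ as $n\to+\infty$. Section~\ref{critical}, which is not
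needed for Theorem~A, settles the critical case and shows that
\eqref{hyp} is sharp for every $H$. To my knowledge both results are new.

The new idea is to pair $u$ with polynomial eigenvectors on the right
half-line only, and to keep the boundary term that this creates. The
result is a scalar equation $i\partial_tF=\lambda F+g(t)$, in which the
left half-line appears only through $g$. We solve it forward from $t=0$
when $\Im\lambda\le0$, and backward from $t=1$ when $\Im\lambda\ge0$.
The contribution of $g$ is then bounded, and it follows that $F$ is
constant in $\lambda$ for $t$ near $1/2$. The equation now forces $g=0$
there. Since $g$ is a multiple of a value of $u$, no inversion formula or
completeness theorem is needed.

The use of polynomial eigenvectors in this problem goes back to
\cite{LM}. Estimating a transform at the middle time from both ends is
done for free evolutions in \cite{JLMP,FJ}.

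\section{Proof of Theorem~\ref{main}}

Besides Liouville's theorem, we use the basic Phragm\'en--Lindel\"of
principle:
\begin{quote}
(PL) \emph{Let $G$ be entire with $|G(z)|\le Be^{B|z|}$ for some $B$,
and let $0<\theta<\pi/2$. If $|G|\le K$ on the rays $\arg z=\pm\theta$,
then $|G|\le K$ in the sector $|\arg z|\le\theta$.}
\end{quote}
To prove it, take $1<p<\pi/(2\theta)$ and $\eta>0$. The function
$G(z)\exp(-\eta z^p)$ tends to $0$ at infinity in the sector. Apply the
maximum principle to it and let $\eta\to0$.

\medskip
Translating $a,b,u$ by an integer $m$ replaces $x_n=n!\,|u(t,n)|/A_n$,
for large $n$, by a constant multiple of $x_{n+m}\,n!/(n+m)!$. This
preserves \eqref{hyp}. It is therefore enough to show that
\[
g(t):=a(-1)\,u(t,-1)
\]
vanishes at $t=1/2$, for then $u(1/2,n)=0$ for every $n$, and so
$u\equiv0$. By \eqref{hyp} there are $0<r<1/2$ and $C$ such that
\begin{equation}\label{decay}
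|u(t,n)|\le CA_n\frac{r^n}{n!},\qquad n\ge0,\quad t\in\{0,1\}.
\end{equation}

\subsection*{Step 1: a scalar equation}
Define polynomials $P_n(\lambda)$ by $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
a(n)P_{n+1}+a(n-1)P_{n-1}+b(n)P_n=\lambda P_n,\qquad n\ge0.
\end{equation}
The numbers $q_n=A_n|P_n(\lambda)|$, with $q_{-1}=0$, satisfy
$q_{n+1}\le|\lambda-b(n)|\,q_n+|a(n-1)|^2q_{n-1}$. By induction,
\begin{equation}\label{poly}
|P_n(\lambda)|\le(|\lambda|+M)^n/A_n .
\end{equation}
Put
\[
F(t,\lambda)=\sum_{n\ge0}u(t,n)P_n(\lambda).
\]
Multiply the equation $i\partial_tu(t,n)=Hu(t,n)$ by $P_n(\lambda)$ and
sum over $n\ge0$. On the right, the coefficient of $u(t,n)$ is
$\lambda P_n(\lambda)$ for $n\ge0$, by \eqref{rec}, and it is $a(-1)$
for $n=-1$. Hence
\begin{equation}\label{ode}
i\partial_tF(t,\lambda)=\lambda F(t,\lambda)+g(t).
\end{equation}

To justify this computation, fix $\lambda$ and let $\rho=2(|\lambda|+M)$.
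Let $w(n)=\rho^n/A_n$ for $n\ge0$ and $w(n)=1$ for $n<0$. Then $w\ge1$
and $|a(n)|\,(w(n+1)/w(n))^{\pm1}\le\rho$. So $H$ is bounded on the
weighted space $X=\{f:wf\in\ell^2\}\subset\ell^2$. By \eqref{decay},
$u(0)\in X$, and thus $u(t)=e^{-itH}u(0)$ is a $C^1$ curve in $X$. Since
$|P_n(\lambda)|\le2^{-n}w(n)$, all the series above converge absolutely
and uniformly for $0\le t\le1$.

\subsection*{Step 2: solving from both ends}
By \eqref{decay} and \eqref{poly}, the functions $F(0,\cdot)$ and
$F(1,\cdot)$ are entire and bounded by $Ce^{r(|\lambda|+M)}$. For
$0<s<1$ and $t\in\{0,1\}$, equation \eqref{ode} gives
\[
F(s,\lambda)=e^{i(t-s)\lambda}F(t,\lambda)
+i\int_s^te^{i(\tau-s)\lambda}g(\tau)\,d\tau .
\]
In particular $F(s,\cdot)$ is entire. Choose $t=1$ if $\Im\lambda\ge0$,
and $t=0$ otherwise. In both cases
$|e^{i(\tau-s)\lambda}|=e^{-|\tau-s|\,|\Im\lambda|}\le1$ for $\tau$
between $s$ and $t$. Therefore, with $d=\min(s,1-s)$,
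\begin{equation}\label{key}
|F(s,\lambda)|\le Ce^{rM}\,e^{r|\lambda|-d|\Im\lambda|}+\max_{[0,1]}|g|,
\qquad\lambda\in\C .
\end{equation}

\subsection*{Step 3: Liouville's theorem}
Let $s\in I=(r,1-r)$. Then $d>r$, so $\theta=\arcsin(r/d)<\pi/2$. By
\eqref{key}, $F(s,\cdot)$ is bounded outside the two open sectors
$|\arg(\pm\lambda)|<\theta$. By \eqref{key} and (PL), it is bounded
inside them too. Hence it is a constant $c(s)$, and \eqref{ode} becomes
\[
ic'(s)=\lambda c(s)+g(s),\qquad s\in I,\quad\lambda\in\C .
\]
Since $\lambda$ is arbitrary, $c=0$ on $I$. So $g=0$ on $I$, and in
particular $g(1/2)=0$. \qed

\section{Supplement: the critical case}\label{critical}

For the free operator, the solutions with critical decay in both
directions were found in \cite{JLMP}. Estimate \eqref{key} gives the
answer for every $H$, with decay in one direction only. We write
$\delta_n$ for the standard basis vectors.

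\begin{theorem}\label{end}
For a solution $u$, the following are equivalent:
\begin{enumerate}
\item[(a)] there is $C$ such that $|u(t,n)|\le CA_n2^{-n}/n!$ for
$n\ge0$ and $t\in\{0,1\}$;
\item[(b)] $u(1/2,n)=0$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

Thus, for every $H$, the solution $e^{-i(t-1/2)H}\delta_0$ shows that
``$<$'' cannot be replaced by ``$\le$'' in \eqref{hyp}. Under condition
(i) of Theorem~A, $2^nA_n$ has a positive limit, and (a) says that
$u(t,n)=O\big(n^{-1/2}(e/(4n))^n\big)$ as $n\to+\infty$ for
$t\in\{0,1\}$.

\begin{proof}
(a)$\Rightarrow$(b). Steps 1 and 2 did not use $r<1/2$. Taking $r=s=1/2$
in \eqref{key}, we find $K$ such that $G=F(1/2,\cdot)$ satisfies
\[
|G(\lambda)|\le Ke^{(|\lambda|-|\Im\lambda|)/2},\qquad\lambda\in\C .
\]
Let $0<\theta<\pi/2$. On the rays $\arg\lambda=\pm\theta$ the exponent
equals $\kappa\Re\lambda$, where $\kappa=(1-\sin\theta)/(2\cos\theta)$.
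By (PL), $|G(\lambda)e^{-\kappa\lambda}|\le K$ for
$|\arg\lambda|\le\theta$. As $\theta\to\pi/2$ we have $\kappa\to0$, so
$|G|\le K$ in the right half-plane. The same argument applies to
$G(-\lambda)$. Hence $G$ is a constant $c$:
\[
\sum_{n\ge0}u(1/2,n)P_n(\lambda)=c .
\]
By Step 1, $u(1/2,n)=O(A_n\rho^{-n})$ for every large $\rho$. So, by
\eqref{poly}, this series converges locally uniformly in $\lambda$.

As in \cite[Section 4]{LM}, we now substitute an operator for $\lambda$.
Let $J_m$ be the compression of $H$ to $\ell^2(\{m,m+1,\dots\})$. By
\eqref{rec} and induction, $P_n(J_0)\delta_0=\delta_n$. Multiply the last
display by $(2\pi i)^{-1}(\lambda-J_0)^{-1}\delta_0$ and integrate over
the circle $|\lambda|=\|H\|+1$. This gives
$\sum_{n\ge0}u(1/2,n)\delta_n=c\,\delta_0$, which proves (b).

(b)$\Rightarrow$(a). For $n\ge1$, the restriction $v$ of $u$ to
$\{n,n+1,\dots\}$ satisfies
\[
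i\partial_tv=J_nv+a(n-1)u(t,n-1)\delta_n,\qquad v(1/2)=0 .
\]
Since $\|J_n\|\le\|H\|$, Duhamel's formula gives
\[
|u(t,n)|\le|a(n-1)|\,
\Big|\int_{1/2}^te^{\|H\|\,|t-\tau|}\,|u(\tau,n-1)|\,d\tau\Big| .
\]
By induction on $n\ge0$, the case $n=0$ being clear,
\[
|u(t,n)|\le\|u(1/2)\|\,e^{\|H\|\,|t-1/2|}\,A_n\frac{|t-1/2|^n}{n!}.
\]
Taking $t=0$ and $t=1$ gives (a).
\end{proof}

\end{document}
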